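\documentclass[a4paper,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ud}{\,\mathrm{d}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[A short proof for expansive solutions]{Expansive solutions of the homogeneous $N$-body problem:\\ a short proof of existence and asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Berti, Polimeni and Terracini provides hyperbolic, parabolic and hyperbolic-parabolic solutions of the $N$-body problem with a potential of degree $-\alpha$. The initial configuration is arbitrary, and the behaviour at infinity is prescribed up to an explicit remainder. We give a short proof whose only input beyond textbook analysis is Marchal's theorem.

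The parabolic profile is a global minimum point of an explicit function. This fact makes the direct method immediate. In logarithmic time it also turns the energy balance into a scalar first-order inequality, which gives the remainder without any linearization, invariant manifold or normal form. A second first-order inequality handles initial collisions when $\alpha\ge2$, where the action is infinite.
\end{abstract}

\maketitle

\section{Introduction and main results}

We consider $N\ge2$ point masses $m_1,\dots,m_N>0$ in $\R^d$, $d\ge2$, which interact through the potential
\[
U(x)=\sum_{i<j}\frac{m_im_j}{|x_{ij}|^{\alpha}},\qquad x_{ij}=x_i-x_j,\qquad \alpha>0.
\]
Configurations are taken in $\X=\{x\in\R^{dN}:\sum_i m_ix_i=0\}$. We write $\Delta\subset\X$ for the collision set, on which $U=+\infty$, and $\Omega=\X\setminus\Delta$. Norms and gradients on $\X$ always refer to the mass inner product $\langle x,y\rangle=\sum_i m_i\,x_i\cdot y_i$. Newton's equations are then
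\begin{equation}\label{eq:newton}
\ddot\gamma=F(\gamma),\qquad F=\nabla U.
\end{equation}

\begin{defn}
A \emph{solution issuing from} $x\in\X$ is a continuous path $\gamma:[1,+\infty)\to\X$ with $\gamma(1)=x$ which, for $t>1$, lies in $\Omega$ and solves \eqref{eq:newton}. It is \emph{expansive} if every mutual distance tends to infinity.
\end{defn}

For $\alpha=1$, an expansive solution has a limit velocity $a\in\X$, by Marchal and Saari \cite{MS}. In the terminology of Chazy \cite{Chazy} it is
\begin{itemize}
\item[$(H)$] \emph{hyperbolic} if $a\in\Omega$;
\item[$(P)$] \emph{parabolic} if $a=0$;
\item[$(HP)$] \emph{hyperbolic-parabolic} if $a\in\Delta\setminus\{0\}$.
\end{itemize}
The classes of the relation $a_i=a_j$ are the \emph{clusters} of $a$. Distances inside a cluster grow like $t^{2/3}$. For general $\alpha$, the role of $2/3$ is played by
\[
p=\frac{2}{2+\alpha}.
\]

Let $\alpha\in(0,2)$ and $a\in\Delta$. For a cluster $K$ with at least two bodies, let $U_K$ be the sum of the terms of $U$ with $i,j\in K$. Choose a normalized minimal central configuration $b^K$, that is, a minimum point of $U_K$ under the constraints $\sum_{i\in K}m_ix_i=0$ and $\sum_{i\in K}m_i|x_i|^2=1$. Set
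\begin{equation}\label{eq:w}
w=(\beta^Kb^K)_K\in\X,\qquad \beta^K=\Big(\frac{(2+\alpha)^2}{2}\,U_K(b^K)\Big)^{\frac1{2+\alpha}},
\end{equation}
with $w_i=0$ if body $i$ is alone in its cluster. We call any such $w$ a \emph{minimal profile} for $a$. In the Newtonian case all these asymptotic data occur, whatever the initial configuration.

\begin{thm}[Maderna and Venturelli \cite{MV09,MV20}; Polimeni and Terracini \cite{PT}]\label{thm:old}
Let $\alpha=1$ and $x\in\X$. If $a\in\Omega$, some solution issuing from $x$ has the form $at-F(a)\log t+O(1)$. If $a\in\Delta$ and $w$ is a minimal profile for $a$, some solution issuing from $x$ has the form $at+wt^{2/3}+o(t^{1/3+\varepsilon})$ for every $\varepsilon>0$.
\end{thm}

An earlier result in the case $(HP)$ is due to Burgos \cite{Burgos}. Hyperbolic solutions for other exponents were constructed by Liu, Yan and Zhou \cite{LYZ} and by Yu \cite{Yu}. Berti, Polimeni and Terracini \cite{BPT} then extended all of Theorem~\ref{thm:old} to homogeneous potentials and sharpened the remainders. Their results were proved again, and strengthened, by Wu \cite{Wu2}. Our purpose is to give a short and elementary proof of the results of \cite{BPT}.

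\subsection{Main results}
Let $a\in\Omega$, and let $n\ge0$ be the largest integer with $n\alpha<1$. Put $\Gamma_0=a$. For $k=0,\dots,n$, let $R_k$ be the coefficient of $\varepsilon^k$ in the Taylor expansion of $F(\Gamma_0+\Gamma_1\varepsilon+\dots+\Gamma_k\varepsilon^k)$, and put
\begin{equation}\label{eq:Gamma}
\Gamma_{k+1}=-\frac{R_k}{(k+1)\alpha\,\big(1-(k+1)\alpha\big)}\qquad\text{if }(k+1)\alpha\ne1.
\end{equation}
Thus $R_0=F(a)$ and $R_1=DF(a)\Gamma_1$, and the $\Gamma_k$ are the correction vectors of \cite{BPT}. We write
\[
r_k(t)=at+\Gamma_1t^{1-\alpha}+\dots+\Gamma_kt^{1-k\alpha}.
\]
All asymptotic formulas below refer to $t\to+\infty$.

\begin{thm}[Hyperbolic motions]\label{thm:H}
Let $\alpha>0$, $x\in\X$ and $a\in\Omega$. There are a solution $\gamma$ issuing from $x$ and a vector $Q\in\X$ such that
\begin{equation}\label{eq:H}
\gamma(t)=
\begin{cases}
r_n(t)+Q+\Gamma_{n+1}t^{1-(n+1)\alpha}+o\big(t^{1-(n+1)\alpha}\big)&\text{if }(n+1)\alpha>1,\\[2pt]
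r_n(t)-R_n\log t+Q+o(1)&\text{if }(n+1)\alpha=1.
\end{cases}
\end{equation}
\end{thm}

\begin{rem}
This contains \cite[Theorems 1.7 and 1.9]{BPT}. For $\alpha\ge1$ we have $n=0$, and for $\frac12\le\alpha<1$ we have $n=1$. For $\alpha<\frac12$, the integer $P=\lfloor1/(2\alpha)\rfloor+1$ satisfies $P\alpha<1$, so \eqref{eq:H} gives $\gamma=r_P+o(t^{1-P\alpha})$.

One coefficient in \cite{BPT} is misprinted. For $\alpha=\frac12$ the coefficient of $\log t$ is $-R_1=4DF(a)F(a)$. The vector $\widetilde\Gamma$ printed there differs from this in sign and in the placement of the mass matrix. By Proposition~\ref{prop:asH}, every hyperbolic solution has the coefficient given here.
\end{rem}

The next two statements are \cite[Theorems 1.10 and 1.12]{BPT}.

\begin{thm}[Parabolic motions]\label{thm:P}
Let $\alpha\in(0,2)$ and $x\in\X$, and let $w$ be a minimal profile for $a=0$. There is a solution $\gamma$ issuing from $x$ such that
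\[
\gamma(t)=wt^{\frac2{2+\alpha}}+O\big(t^{\frac{\alpha}{2+\alpha}}\big).
\]
\end{thm}

\begin{thm}[Hyperbolic-parabolic motions]\label{thm:HP}
Let $\alpha\in(\frac12,2)$, $x\in\X$ and $a\in\Delta$, and let $w$ be a minimal profile for $a$. There is a solution $\gamma$ issuing from $x$ such that
\[
\gamma(t)=at+wt^{\frac2{2+\alpha}}+O(t^\delta),\qquad \delta=\max\Big\{1-\alpha,\frac{\alpha}{2+\alpha}\Big\}.
\]
\end{thm}

The case $a=0$ of Theorem~\ref{thm:HP} follows from Theorem~\ref{thm:P}. As in \cite{BPT,Wu2}, the solutions we find are free-time minimizers at energy $h=\frac12\|a\|^2$ (Proposition~\ref{prop:free}). They are therefore reparametrized geodesic rays of the Jacobi--Maupertuis metric $2(h+U)\langle\cdot,\cdot\rangle$.

\subsection{Relation to the earlier proofs}
We compare our argument with those of \cite{BPT} and \cite{Wu2} in three steps.

\emph{Existence.} The renormalized action is due to Polimeni and Terracini \cite{PT}, and Hardy's inequality is used as in \cite{BDFT,PT}. In \cite{BPT}, finiteness, differentiability, coercivity and semicontinuity are checked case by case. Wu introduced a global quadratic lower bound for $U$ along any path with the given profile \cite[Lemmas 2.2 and 2.3]{Wu2}, and combined it with a power-logarithmic approximate solution from \cite{Wu1}. Our Lemma~\ref{lem:key}(ii) is a special case of his bound, and its parabolic part already underlies the coercivity estimate of \cite{BPT}. We claim no novelty for this scheme. We need it only along explicit paths and for large times, where the bound follows by rescaling and convexity, with no perturbation argument.

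\emph{Remainders.} This is the main simplification. In \cite{BPT} the parabolic remainder is obtained from two rounds of a maximum principle and a higher-order expansion of the potential. In \cite{Wu2} it is read off from a convergent series, built by a stable manifold reduction and the Poincar\'e--Dulac theorem. We obtain it from one energy identity, in which minimality gives the potential term a sign (Proposition~\ref{prop:asP}). The Hessian at the central configuration never appears.

Rescaled variables and monotone quantities go back at least to McGehee \cite{McG}. The closest precedent we know is due to Yang and Zhang \cite{YZ}. For Newtonian parabolic motions, they use minimality to derive a differential inequality for McGehee's radial velocity. The hyperbolic expansion is classical for $\alpha=1$ \cite{Chazy,DMMY} and is contained in \cite[Corollary 3]{Wu2} for all $\alpha$. We derive it by a routine induction.

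\emph{Initial collisions for $\alpha\ge2$.} Theorem~\ref{thm:H} allows $x\in\Delta$, but then every path from $x$ has infinite action, and the minimization of \cite{BPT} does not apply. Wu \cite[Theorem 5]{Wu2} settled this case with a variational problem that couples the collision to the behaviour at infinity. We take a limit of ordinary minimizers, controlled by a linear differential inequality whose constant does not depend on the initial point.

Wu's paper also goes beyond \cite{BPT}. In particular, it gives convergent expansions, and hyperbolic-parabolic solutions for $\alpha\le\frac12$. We do not reprove these extensions.

\subsection{Outline of the paper}
Section~\ref{sec:setting} sets up the reference paths and the renormalized action. Section~\ref{sec:existence} produces a solution within $O(\sqrt t)$ of each reference path. Section~\ref{sec:asymptotics}, which uses only Newton's equations, improves this error to the stated ones. The letter $C$ denotes positive constants that may change from line to line.

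\section{The variational setting}\label{sec:setting}

The action of an $H^1$ path $\gamma:[t_1,t_2]\to\X$ is
\[
A(\gamma)=\int_{t_1}^{t_2}\Big(\frac12\|\dot\gamma\|^2+U(\gamma)\Big)\ud t\in(0,+\infty].
\]
We say that $\gamma$ is \emph{minimizing} on $[t_1,t_2]$ if no path with the same interval and the same endpoints has smaller action. We use one result from the literature on the $N$-body problem.

\begin{thm}[Marchal \cite{Marchal}, Chenciner \cite{Chenciner}, Ferrario and Terracini {\cite[Section 10]{FT}}]\label{thm:marchal}
Let $d\ge2$ and $\alpha>0$. A path of finite action which is minimizing on $[t_1,t_2]$ has no collision in $(t_1,t_2)$, and hence solves \eqref{eq:newton} there.
\end{thm}

For $t_0\ge1$, let $\D$ be the Hilbert space of paths $\varphi\in H^1_{\rm loc}([t_0,+\infty),\X)$ with $\varphi(t_0)=0$ and $\|\varphi\|_\D^2=\int_{t_0}^\infty\|\dot\varphi\|^2\ud t<+\infty$. The Cauchy--Schwarz and Hardy inequalities give
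\begin{equation}\label{eq:hardy}
\|\varphi(t)\|\le\sqrt t\,\|\varphi\|_\D,\qquad \int_{t_0}^\infty\frac{\|\varphi\|^2}{t^2}\ud t\le4\|\varphi\|_\D^2.
\end{equation}

\medskip
\noindent\textbf{Clusters.}
Given $a\in\X$, write $U=U_a+V$, where $U_a$ collects the pairs with $a_i=a_j$ and $V$ the other pairs. Thus $V$ is smooth near $a$. We have $U_a=0$ if $a\in\Omega$, and $V=0$ if $a=0$. For $\alpha\in(0,2)$ we have $p>\frac12$, and we set
\[
\mu=p(1-p)=\frac{2\alpha}{(2+\alpha)^2}<\frac14,\qquad \Phi(y)=U_a(y)+\frac\mu2\|y\|^2.
\]
Minimality of the central configurations enters only through the following lemma.

\begin{lem}\label{lem:Phi}
If $w$ is a minimal profile for $a$, then $\Phi(y)\ge\Phi(w)$ for all $y\in\X$. In particular, $\nabla U_a(w)=-\mu w$.
\end{lem}

\begin{proof}
The function $\Phi$ is a sum over clusters. A single body contributes $\frac\mu2m_i|y_i|^2$, which is least at $y_i=0$. For a larger cluster $K$, put $\rho^2=\sum_{i\in K}m_i|y_i|^2$. Centring the cluster preserves $U_K$ and does not increase $\rho$. By homogeneity, $K$ therefore contributes at least $U_K(b^K)\rho^{-\alpha}+\frac\mu2\rho^2$, with equality at $\rho b^K$. This function of $\rho$ is least when $\rho^{2+\alpha}=\alpha U_K(b^K)/\mu$, that is, at $\rho=\beta^K$.
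\end{proof}

\noindent\textbf{Reference paths.}
We work in three settings, which correspond to the three theorems:
\[
\begin{array}{llll}
(H)&\alpha>0,&a\in\Omega,&r(t)=r_n(t);\\[2pt]
(P)&0<\alpha<2,&a=0,&r(t)=wt^p;\\[2pt]
(HP)&\frac12<\alpha<2,&a\in\Delta\setminus\{0\},&r(t)=at+wt^p.
\end{array}
\]
In $(H)$, the recursion \eqref{eq:Gamma} says that $\ddot r_k=\sum_{j<k}R_jt^{-1-(j+1)\alpha}$. By homogeneity, $F(r_k)=t^{-1-\alpha}F(\sum_{j\le k}\Gamma_jt^{-j\alpha})$. Taylor's formula in $\varepsilon=t^{-\alpha}$ then gives
\begin{equation}\label{eq:residual}
F(r_k)-\ddot r_k=R_kt^{-1-(k+1)\alpha}+O\big(t^{-1-(k+2)\alpha}\big),\qquad 0\le k\le n.
\end{equation}

\begin{lem}\label{lem:key}
In each setting there are $t_0\ge1$ and $\lambda\in(0,\frac14)$ such that $r(t)\in\Omega$ for $t\ge t_0$, and:
\begin{itemize}
\item[(i)] the residual $g=F(r)-\ddot r$ satisfies $\int_{t_0}^\infty t^2\|g\|^2\ud t<+\infty$;
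\item[(ii)] for all $t\ge t_0$ and all $z\in\X$,
\[
W(t,z):=U(r(t)+z)-U(r(t))-\langle F(r(t)),z\rangle+\frac{\lambda}{2t^2}\|z\|^2\ge0.
\]
\end{itemize}
\end{lem}

\begin{proof}
For large $t$ we have $|r_{ij}|\ge t/C$ if $i,j$ lie in different clusters. If they are distinct and lie in the same cluster, then $r_{ij}=w_{ij}t^p\ne0$.

(i) In $(H)$, \eqref{eq:residual} gives $g=O(t^{-2})$, because $(n+1)\alpha\ge1$. In the other settings, Lemma~\ref{lem:Phi} and the identity $p\alpha=2-2p$ give
\[
\nabla U_a(r)=t^{p-2}\nabla U_a(w)=-\mu t^{p-2}w=\ddot r.
\]
So $g=\nabla V(r)$. This vanishes in $(P)$, and it is $O(t^{-1-\alpha})$ in $(HP)$, where $\alpha>\frac12$.

(ii) The convex function $u\mapsto u^{-\alpha/2}$ lies above its tangent at $u=|r_{ij}|^2$, so
\[
|r_{ij}+z_{ij}|^{-\alpha}\ge|r_{ij}|^{-\alpha}-\alpha|r_{ij}|^{-\alpha-2}\big(r_{ij}\cdot z_{ij}+\tfrac12|z_{ij}|^2\big).
\]
Summing over pairs in different clusters, we get
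\[
V(r+z)-V(r)-\langle\nabla V(r),z\rangle\ge-Ct^{-2-\alpha}\|z\|^2.
\]
This proves (ii) in $(H)$, for $t_0$ large. In the other settings, multiply $\Phi(w+t^{-p}z)\ge\Phi(w)$ by $t^{2p-2}$ to obtain
\[
U_a(r+z)-U_a(r)-\langle\nabla U_a(r),z\rangle\ge-\frac{\mu}{2t^2}\|z\|^2.
\]
Add the last two inequalities, fix $\lambda\in(\mu,\frac14)$, and take $t_0$ large.
\end{proof}

Since \eqref{eq:newton} is autonomous, we may start the motion at time $t_0$ and translate afterwards.

\begin{defn}[Renormalized action, after \cite{PT}]
Fix $x\in\X$ and put $\xi=x-r(t_0)$. To $\varphi\in\D$ we associate $\psi=\xi+\varphi$, the path $\gamma=r+\psi$, which starts at $x$, and the quantity
\[
\A(\varphi)=\int_{t_0}^\infty\Big(\frac12\|\dot\psi\|^2+U(r+\psi)-U(r)-\langle\ddot r,\psi\rangle\Big)\ud t.
\]
\end{defn}

The integrand equals $\frac12(\|\dot\psi\|^2-\lambda t^{-2}\|\psi\|^2)+\langle g,\psi\rangle+W(t,\psi)$. Hence
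\begin{equation}\label{eq:split}
\A(\varphi)=\frac12\|\varphi\|_\lambda^2+\Lambda(\varphi)+\int_{t_0}^\infty W(t,\xi+\varphi)\ud t,
\end{equation}
where
\[
\|\varphi\|_\lambda^2=\int_{t_0}^\infty\Big(\|\dot\varphi\|^2-\frac{\lambda}{t^2}\|\varphi\|^2\Big)\ud t,\qquad
\Lambda(\varphi)=\int_{t_0}^\infty\Big(\langle g,\xi+\varphi\rangle-\frac{\lambda}{t^2}\big\langle\xi,\tfrac12\xi+\varphi\big\rangle\Big)\ud t.
\]
By \eqref{eq:hardy} and Lemma~\ref{lem:key}, $\|\cdot\|_\lambda$ is an equivalent Hilbert norm on $\D$, the map $\Lambda$ is affine and continuous, and $W\ge0$. In particular, $\A$ is well defined with values in $(-\infty,+\infty]$.

\begin{prop}[Renormalized action principle, cf.\ \cite{PT}]\label{prop:principle}
If $\varphi$ minimizes $\A$ and $\A(\varphi)<+\infty$, then $\gamma$ is minimizing on every compact subinterval of $[t_0,+\infty)$. It is a collision-free solution of \eqref{eq:newton} for $t>t_0$.
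\end{prop}

\begin{proof}
The Lagrangian $\frac12\|\dot\gamma\|^2+U(\gamma)$ exceeds the integrand of $\A$ by
\[
\frac12\|\dot r\|^2+U(r)+\frac{\mathrm d}{\mathrm dt}\langle\dot r,\psi\rangle.
\]
So $\gamma$ has finite action on compact intervals, and a variation with fixed ends changes $A$ and $\A$ by the same amount. Now apply Theorem~\ref{thm:marchal}.
\end{proof}

\section{Existence of minimal expansive solutions}\label{sec:existence}

\begin{prop}\label{prop:existence}
In each of the three settings, and for every $x\in\X$, there is a solution $\gamma$ issuing from $x$ with $\gamma-r=O(\sqrt t)$. It is minimizing on every compact subinterval of $[1,+\infty)$.
\end{prop}

The initial time is immaterial here. Indeed $\dot r$ is bounded, so a time translation changes $r$ by $O(1)$.

\subsection{Coercivity and lower semicontinuity}\label{sec:direct}

\begin{proof}[Proof of Proposition~\ref{prop:existence} when $x\in\Omega$ or $\alpha<2$]
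Weak convergence in $\D$ implies pointwise convergence, and $W(t,\cdot)$ is nonnegative and lower semicontinuous. By \eqref{eq:split} and Fatou's lemma, $\A$ is coercive and sequentially weakly lower semicontinuous. It therefore attains its minimum.

The minimum is finite. If $x\in\Omega$, join $x$ to $r(t_0+1)$ by a smooth path in $\Omega$, which is connected because $d\ge2$, and then follow $r$. If $x\in\Delta$ and $\alpha<2$, begin instead with a short arc $x+(t-t_0)^pv$, where $v\in\Omega$. Along this arc the Lagrangian is $O((t-t_0)^{2p-2})$, which is integrable. Proposition~\ref{prop:principle} and \eqref{eq:hardy} conclude the proof.
\end{proof}

\subsection{Initial collisions for strong forces}
There remains the setting $(H)$ with $\alpha\ge2$ and $x\in\Delta$. Here $r=at$, and $U(at)$ is integrable at infinity. We move the initial time to $0$. Up to an additive constant, $\A$ becomes
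\[
\mathcal B(\gamma)=\int_0^\infty\Big(\frac12\|\dot\gamma-a\|^2+U(\gamma)\Big)\ud t.
\]
By Section~\ref{sec:direct}, each $y\in\Omega$ is the starting point of a solution that minimizes $\mathcal B$ among all paths from $y$. We shall let $y$ tend to $x$. Put $\theta=1/(2\alpha)$. In this subsection $C$ depends only on $a$, $\alpha$ and the masses.

\begin{lem}\label{lem:test}
For every $y\in\Omega$ and $\tau\in(0,1]$ there is a path $\sigma$ from $y$ with
\[
\mathcal B(\sigma)\le\tau U(y)+C\tau^{2\theta-1}.
\]
\end{lem}

\begin{proof}
Fix a unit vector $u\in\R^d$ parallel to none of the $a_{ij}$. Order the bodies so that $y_i\cdot u$ is nondecreasing, and let $k_i$ be the rank of body $i$. Define $z\in\X$ by $z_{ij}=(k_i-k_j)u$. Then $\|z\|\le C$, $|z_{ij}|\ge1$ and $y_{ij}\cdot z_{ij}\ge0$, so
\begin{equation}\label{eq:spread}
U(y+\rho z)\le\min\{U(y),C\rho^{-\alpha}\}\qquad\text{for all }\rho>0.
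\end{equation}
Let $\pi_{ij}$ be the orthogonal projection of $\R^d$ onto $a_{ij}^\perp$, and let $\eta=\frac12\min_{i<j}|\pi_{ij}u|>0$. For each pair, at most one integer $\ell$ satisfies $|\pi_{ij}(y_{ij}+\ell z_{ij})|<\eta$. Choose $\ell\in\{1,\dots,N^2\}$ which satisfies this for no pair, and set
\[
\sigma(t)=
\begin{cases}
y+\ell\min\{\tau^{\theta-1}t,\,t^\theta\}\,z,&0\le t\le1,\\
y+\ell z+(t-1)a,&t\ge1.
\end{cases}
\]
The kinetic part of $\mathcal B(\sigma)$ is at most $C\tau^{2\theta-1}$, since $\theta<\frac12$. By \eqref{eq:spread}, the potential contributes at most $\tau U(y)$ on $[0,\tau]$ and at most $C\int_0^1t^{-1/2}\ud t$ on $[\tau,1]$. On $[1,+\infty)$, each pair contributes at most $C\int_\R(\eta^2+|a_{ij}|^2t^2)^{-\alpha/2}\ud t\le C$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:existence} when $x\in\Delta$ and $\alpha\ge2$]
Let $\gamma$ minimize $\mathcal B$ among paths from $y\in\Omega$, and let
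\[
E(t)=\int_t^\infty\Big(\frac12\|\dot\gamma-a\|^2+U(\gamma)\Big)\ud t'.
\]
For $0<t\le1$, compare the tail of $\gamma$ with the path given by Lemma~\ref{lem:test} for the point $\gamma(t)$ and $\tau=t$. This gives
\[
E(t)\le tU(\gamma(t))+Ct^{2\theta-1}\le-t\dot E(t)+Ct^{2\theta-1}.
\]
In other words, $\frac{\mathrm d}{\mathrm dt}(tE)\le Ct^{2\theta-1}$. Since $E(0)$ is finite, we may integrate from $0$ to get $E(t)\le Ct^{2\theta-1}$. By Cauchy--Schwarz,
\[
\|\gamma(t)-\gamma(t/2)\|\le t\|a\|+\big(tE(t/2)\big)^{1/2}\le Ct^\theta.
\]
Summing over $t,t/2,t/4,\dots$, we arrive at
\begin{equation}\label{eq:universal}
E(t)\le Ct^{2\theta-1},\qquad\|\gamma(t)-y\|\le Ct^\theta\qquad(0<t\le1),
\end{equation}
with $C$ independent of $y$.

Now take $y_k\in\Omega$ with $y_k\to x$, and corresponding minimizers $\gamma_k$. By \eqref{eq:universal}, they are bounded in $H^1$ on compact subintervals of $(0,+\infty)$. A subsequence converges locally uniformly there to a path $\gamma$. By lower semicontinuity, $\gamma$ satisfies \eqref{eq:universal} with $y=x$. Thus $\gamma(t)\to x$ as $t\to0$, and $\gamma=at+O(\sqrt t)$ at infinity.

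For $\alpha\ge2$, a path of finite action has no collisions at all. This classical fact (see \cite{Gordon}) follows from
\[
2\Big|\frac{\mathrm d}{\mathrm dt}\log|\gamma_{ij}|\Big|\le|\dot\gamma_{ij}|^2+1+|\gamma_{ij}|^{-\alpha}.
\]
So $\gamma(t)\in\Omega$ for $t>0$. By \eqref{eq:newton}, the convergence is then locally $C^2$, and $\gamma$ is a solution.

Finally, $\gamma$ is minimizing on each $[t_1,t_2]\subset(0,+\infty)$. Indeed, a competitor of finite action avoids $\Delta$. Adding a small affine function makes it a competitor for $\gamma_k$ and changes its action by $o(1)$. On $[0,t_2]$ there is no competitor of finite action.
\end{proof}

\subsection{Free-time minimality}
The following reparametrization argument is not needed for the three theorems.

\begin{prop}\label{prop:free}
Let $\gamma$ be as in Proposition~\ref{prop:existence} and let $h=\frac12\|a\|^2$. For a path $\sigma$ of duration $T$, write $A_h(\sigma)=A(\sigma)+hT$. Then $A_h(\gamma|_{[t_1,t_2]})\le A_h(\sigma)$ for every path $\sigma$ from $\gamma(t_1)$ to $\gamma(t_2)$, of any duration.
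\end{prop}

\begin{proof}
All mutual distances along $\gamma$ are eventually at least $t^p/C$, so $\ddot\gamma=O(t^{p-2})$ is integrable. Hence $\dot\gamma\to a$, and conservation of energy reads $\frac12\|\dot\gamma\|^2=U(\gamma)+h$.

Let $\sigma$ have duration $t_2-t_1-\tau$, with $\tau\in\R$. For large $T$, put $I=\frac12\int_{t_2}^{t_2+T}\|\dot\gamma\|^2\ud t=O(T)$ and $\rho=1+\tau/T$. Reparametrize $\gamma|_{[t_2,t_2+T]}$ affinely so that it lasts $\rho T=T+\tau$. This changes its $A_h$ from $2I$ to $(\rho+\rho^{-1})I=2I+O(1/T)$. The path $\sigma$ followed by this arc competes with $\gamma|_{[t_1,t_2+T]}$. So $A_h(\gamma|_{[t_1,t_2]})\le A_h(\sigma)+O(1/T)$, and we let $T\to+\infty$.
\end{proof}

\section{Asymptotic estimates}\label{sec:asymptotics}

In this section $\gamma$ is any solution of \eqref{eq:newton} defined for large $t$. It need not be minimizing.

\subsection{Hyperbolic motions}

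\begin{prop}\label{prop:asH}
If $\alpha>0$, $a\in\Omega$ and $\gamma=at+o(t)$, then \eqref{eq:H} holds for some $Q\in\X$.
\end{prop}

\begin{proof}
Since $\ddot\gamma=O(t^{-1-\alpha})$, the velocity converges, necessarily to $a$. Put $\psi_k=\gamma-r_k$ for $0\le k\le n$, so that $\dot\psi_k\to0$. On the segment from $r_k$ to $\gamma$ we have $DF=O(t^{-2-\alpha})$. So \eqref{eq:residual} gives
\begin{equation}\label{eq:psi}
\ddot\psi_k=R_kt^{-1-(k+1)\alpha}+O\big(t^{-1-(k+2)\alpha}+t^{-2-\alpha}\|\psi_k\|\big).
\end{equation}
Suppose that $\psi_k=o(t^{1-k\alpha})$, as is true for $k=0$. Integrating \eqref{eq:psi} from infinity, we get
\begin{equation}\label{eq:dotpsi}
\dot\psi_k=-\frac{R_k+o(1)}{(k+1)\alpha}\,t^{-(k+1)\alpha}.
\end{equation}
If $k<n$, a second integration gives $\psi_k=(\Gamma_{k+1}+o(1))t^{1-(k+1)\alpha}$, that is, $\psi_{k+1}=o(t^{1-(k+1)\alpha})$. By induction, \eqref{eq:dotpsi} holds for $k=n$.

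If $(n+1)\alpha>1$, then $\dot\psi_n$ is integrable, and integrating it from infinity gives the first line of \eqref{eq:H}. If $(n+1)\alpha=1$, then $\psi_n=O(\log t)$, and \eqref{eq:psi} becomes $\ddot\psi_n=R_nt^{-2}+O(t^{-2-\alpha}\log t)$. Two integrations give the second line.
\end{proof}

\subsection{Parabolic and hyperbolic-parabolic motions}

\begin{prop}\label{prop:asP}
Let $\alpha\in(0,2)$ and $a\in\Delta$, and let $w$ be a minimal profile for $a$. If $\gamma=at+wt^p+o(t^p)$, then $\gamma=at+wt^p+O(t^\delta)$, where
\[
\delta=1-p\quad\text{if }a=0,\qquad\delta=\max\{1-\alpha,1-p\}\quad\text{if }a\ne0.
\]
\end{prop}

\begin{proof}
\emph{Step 1. The centres of the clusters.}
Let $\X_0\subset\X$ be the subspace of configurations that are constant on each cluster, and let $\Pi$ be the orthogonal projection onto $\X_0^\perp$. Then $a\in\X_0$ and $w\in\X_0^\perp$. Also $\nabla U_a$ takes values in $\X_0^\perp$, because $U_a$ is invariant under translation by $\X_0$.

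Put $c=\gamma-\Pi\gamma$, so that $c=at+o(t)$. We have $\ddot c=(\mathrm{Id}-\Pi)\nabla V(\gamma)=O(t^{-1-\alpha})$. If $a\ne0$, this gives $\dot c-a=O(t^{-\alpha})=O(t^{\delta-1})$, and since $\delta>0$,
\begin{equation}\label{eq:centres}
c=at+O(t^\delta).
\end{equation}
If $a=0$, then $c=0$ and \eqref{eq:centres} is trivial.

At the configuration $c$, the bodies of a cluster occupy the same point, so the other clusters give them the same acceleration. That is, $\Pi\nabla V(c)=0$. By the mean value theorem,
\begin{equation}\label{eq:tidal}
\Pi\nabla V(\gamma)=\Pi\big(\nabla V(\gamma)-\nabla V(c)\big)=O(t^{-2-\alpha}\|\Pi\gamma\|)=O(t^{p-2-\alpha}).
\end{equation}

\emph{Step 2. The energy balance in logarithmic time.}
Write $\Pi\gamma(t)=t^py(s)$ with $s=\log t$, so that $y\to w$. With primes denoting $s$-derivatives, the projection of \eqref{eq:newton} becomes
\begin{equation}\label{eq:damped}
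y''+\nu y'=\nabla\Phi(y)+f,\qquad\nu=2p-1>0,
\end{equation}
where $f=t^{2-p}\,\Pi\nabla V(\gamma)$. By \eqref{eq:tidal} we have $f=O(e^{-\alpha s})$, and $f=0$ if $a=0$.

The right-hand side of \eqref{eq:damped} tends to $0$ and $\nu>0$, so $y'\to0$. Take the inner product of \eqref{eq:damped} with $y'$ and integrate from $s$ to $+\infty$. We find that $J(s)=\int_s^\infty\|y'\|^2$ is finite, and that
\[
\nu J(s)=\frac12\|y'(s)\|^2-\big(\Phi(y(s))-\Phi(w)\big)+\int_s^\infty\langle f,y'\rangle.
\]
By Lemma~\ref{lem:Phi}, $\Phi(y(s))-\Phi(w)\ge0$. Since $\|y'\|^2=-J'$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:J}
J'+2\nu J\le2\,\|f\|_{L^2(s,\infty)}\sqrt J.
\end{equation}

\emph{Step 3. Conclusion.}
Put $\kappa=p-\delta$. Then $0<\kappa\le\nu$, because $1-p\le\delta<p$. If $a\ne0$, then also $\kappa\le p-1+\alpha<\alpha$. So in all cases $e^{\kappa s}\|f\|_{L^2(s,\infty)}$ is integrable at infinity. By \eqref{eq:J}, the function $G=e^{2\kappa s}J$ satisfies
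\[
\big(\sqrt{1+G}\big)'\le e^{\kappa s}\|f\|_{L^2(s,\infty)},
\]
and is therefore bounded. Applying Cauchy--Schwarz on unit intervals, we obtain
\[
\|y(s)-w\|\le\sum_{k\ge0}\int_{s+k}^{s+k+1}\|y'\|\le\sum_{k\ge0}\sqrt{J(s+k)}\le Ce^{-\kappa s}.
\]
This says that $\Pi\gamma=wt^p+O(t^\delta)$. Adding \eqref{eq:centres} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:H}, \ref{thm:P} and \ref{thm:HP}]
Proposition~\ref{prop:existence} gives a solution issuing from $x$ with $\gamma=r+O(\sqrt t)$. In $(H)$ this implies $\gamma=at+o(t)$, and Proposition~\ref{prop:asH} applies. In $(P)$ and $(HP)$ we have $\sqrt t=o(t^p)$, so Proposition~\ref{prop:asP} applies. It gives the stated exponents because $1-p=\alpha/(2+\alpha)$.
\end{proof}

\end{document}
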